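\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dkl}{D_{\rm KL}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bc}{\mathcal B}
\newcommand{\qb}{\bar q}
\newcommand{\pb}{\bar p}

\title{Generalized Langevin Dynamics with Long-Range Memory:\\
Uniqueness of the Steady State and the Optimal Relaxation Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behavior of a mechanical system subject to viscous friction and to heat baths with memory. Uniqueness of its steady state was known when the memory kernel decays like $t^{-\alpha}$ with $\alpha>1/2$, and was open for slower power laws. We prove existence, uniqueness and convergence in total variation for completely monotone kernels, with no condition on their rate of decay. The baths may have different temperatures and may act on only a few coordinates, as in an anharmonic chain heated at its ends. For kernels of order $t^{-\alpha}$, $0<\alpha<1$, the law of the whole trajectory after time $t$ approaches the stationary law at rate $t^{-\alpha/2}$, and this rate is optimal. The proofs lift the dynamics to a Markov process and bound a Dobrushin coefficient for blocks of its future. The slowly decaying part of the feedback is absorbed into the noise of the bath at a finite cost in relative entropy.
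\end{abstract}

\section{Introduction}

A particle in a viscoelastic medium feels a friction that depends on its entire past. The usual model is the generalized Langevin equation (GLE). In it, the friction is the convolution of the velocity with a memory kernel $K$, and the random force is a Gaussian process with covariance proportional to $K$. The GLE is used in microrheology~\cite{MW95}, in the study of protein fluctuations~\cite{KX04}, and in the theory of heat conduction~\cite{EPR99}. Subdiffusive motion corresponds to $K(t)\asymp t^{-\alpha}$ with $0<\alpha<1$.

We are interested in whether such a system, confined by a nonlinear potential, has a single steady state, and in how fast that state is reached. Glatt-Holtz, Herzog, McKinley and Nguyen~\cite{GHMN20} proved uniqueness for $\alpha>1$ and left the subdiffusive regime open. Herzog, Mattingly and Nguyen~\cite{HMN23} reached $\alpha>1/2$. When the baths have different temperatures, there is not even a formula for the steady state. Hairer~\cite[Sec.~1]{Hai05} pointed to relaxation in this non-equilibrium, non-Markovian setting as an open problem.

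The exponent $1/2$ is a natural barrier. Two bounded pasts exert forces at time $t$ that differ by about $K(t)$. Hiding this difference in white noise costs $\int_0^\infty K(t)^2dt$ in relative entropy, which is finite only for $\alpha>1/2$. For general processes with long memory the barrier is real: square-summable dependence on the past implies uniqueness~\cite{JO03}, while $\ell^{2+\eps}$ dependence does not~\cite{BHS18}.

Our main result, Theorem~\ref{th:main}, shows that the GLE has no such threshold among completely monotone kernels, in or out of equilibrium. Theorem~\ref{th:rate} gives the optimal rate for every subdiffusive power law.

\subsection{Key contributions}

One step of our proof parallels an idea of Pandit, Sahraee-Ardakan, Amini, Rangan and Fletcher~\cite{PSA19}, developed for Bernoulli autoregressions with many lags. They take the history as the state of a Markov chain, whose one-step Dobrushin coefficient equals $1$. They then compare the laws of a whole future block started from two histories. Relative entropy bounds the distance between these laws by a sum of \emph{squared} tails of the feedback filter. Proposition~\ref{prop:dob} is the counterpart of this estimate for the GLE. Applied directly, it leads to $\int K^2$ and stops at $\alpha=1/2$.

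Our main contribution is to charge the entropy to the colored noise of the bath. A completely monotone kernel is a mixture of exponentials. Each exponential carries its own share of the noise and remembers only a block of time of limited length. The feedback stored in a mode of weight $c$ can be hidden in that mode's noise at a cost of order $c$, however long the block is. The weights sum to $K(0)<\infty$, so all sufficiently slow modes together are almost invisible (Lemma~\ref{lem:slow}).

For the rate, we split the future into geometrically growing blocks and assign to each block its own band of modes. A block of length $\ell$ then costs $\ell^{-\alpha}$, where white noise would cost $\ell^{1-2\alpha}$. The perturbation of the band vanishes at the end of the block, so a failed coupling attempt leaves no trace in the later noise.

\subsection{Previous work}

For finite sums of exponentials, the GLE is a finite-dimensional diffusion, and exponential ergodicity is known~\cite{OP11}. The standard results on non-equilibrium steady states of anharmonic chains and networks also use finite-dimensional Markovian baths~\cite{EPR99,RT02,CEHR18}. We use~\cite{CEHR18} to verify our assumptions for chains. For non-Markovian reservoirs at a single temperature, Jak\v si\'c and Pillet~\cite{JP98} proved return to equilibrium from initial laws that are absolutely continuous with respect to the Gibbs state.

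The closest works are~\cite{GHMN20,HMN23}, which treat a particle with viscous friction at one temperature. The second proves uniqueness for $\alpha>1/2$ among stationary solutions with a prescribed polynomial growth, following the approach of~\cite{BM05}. It allows some kernels that are not completely monotone, which we do not. We know of no earlier uniqueness theorem for this nonlinear equation with $\alpha\le1/2$, and of no earlier rate in the subdiffusive regime.

Several of our tools are borrowed. Representing long memory by a continuum of Ornstein--Uhlenbeck modes is classical; see~\cite{CC98}. Lemma~\ref{lem:normal}(c) is close to the absolute continuity results of~\cite{Shi87,BR95}. The scheme of meeting, holding on growing blocks, and waiting is that of Hairer~\cite{Hai05}. Related block couplings for chains with infinite memory appear in~\cite{JOP12,BCJO25}.

\medskip
Section~\ref{sec:form} defines the model and Section~\ref{sec:main} states the results. Section~\ref{sec:example} derives the lower bound from a solvable example. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and the upper bound on the rate in Section~\ref{sec:rate}. Section~\ref{sec:aux} contains the proofs of the key lemmas, and Section~\ref{sec:disc} lists what remains open.

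\section{Problem Formulation}\label{sec:form}

Let $X=(q,p)\in\R^n\times\R^n$ denote positions and momenta, with energy $H(X)=\frac12|p|^2+U(q)$. A nonempty set $\Bc$ of coordinates is in contact with baths, and a bar denotes restriction to $\Bc$. The GLE is
\begin{align}
dq&=p\,dt,\qquad
dp_i=-\partial_iU(q)\,dt+1_{\{i\in\Bc\}}\big(-\gamma_ip_i\,dt+\sqrt{2\gamma_iT_i}\,dB_i+f_i(t)\,dt\big),\label{eq:gle}\\
f_i(t)&=F_i(t)-\int_{-\infty}^tK_i(t-s)\,p_i(s)\,ds.\label{eq:force}
\end{align}
The $B_i$ are Brownian motions. The $F_i$ are centered stationary Gaussian processes with covariance $\theta_iK_i(|t-s|)$. All of these are independent, and the constants $\gamma_i,T_i,\theta_i>0$ are arbitrary. Thermal equilibrium is the case where all $T_i$ and $\theta_i$ coincide. Throughout,
\begin{equation}\label{eq:kernel}
K_i(t)=\int_{(0,\infty)}e^{-\lambda t}\,\nu_i(d\lambda),\qquad \nu_i\ge0,\qquad \int(1+\lambda)\,\nu_i(d\lambda)<\infty .
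\end{equation}
By Bernstein's theorem, these are the completely monotone functions in $C^1[0,\infty)$ that tend to zero. From now on we drop the index $i$. Formulas involving the baths are read coordinatewise, and energies and squared norms are summed over $\Bc$. The function $k=-K'$ is nonnegative, bounded and decreasing, with integral $K(0)$.

Let $W$ be a white noise on $\R\times(0,\infty)$ with intensity $ds\,\nu(d\lambda)$, independent of $B$. For $r\ge0$ put
\begin{equation}\label{eq:g}
g_t(r)=\int_{-\infty}^t\!\int\sqrt{2\theta\lambda}\,e^{-\lambda(t+r-s)}\,W(ds,d\lambda),\qquad
\E\, g_t(r)g_{t'}(r')=\theta K(|t-t'|+r+r').
\end{equation}
We realize the random force as $F(t)=g_t(0)$. The law of $g_t$ does not depend on $t$. We call it $\Gamma$. It is carried by the space $C_0$ of continuous functions $[0,\infty)\to\R^{\Bc}$ vanishing at infinity, with the supremum norm.

The past acts on the future through the \emph{forecast}
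\begin{equation}\label{eq:forecast}
\zeta_t(r)=g_t(r)+\int_{-\infty}^tk(t+r-s)\,\qb_s\,ds .
\end{equation}
Let $G_t(r)$ be the integral in~\eqref{eq:g} restricted to $s\in[0,t]$. Integrating by parts in~\eqref{eq:force}, we obtain for $t\ge0$
\begin{equation}\label{eq:lift}
f(t)=\zeta_t(0)-K(0)\qb_t,\qquad
\zeta_t(r)=\zeta_0(t+r)+G_t(r)+\int_0^tk(t+r-s)\,\qb_s\,ds .
\end{equation}
We take~\eqref{eq:gle} and~\eqref{eq:lift} as the definition of the dynamics. They make sense for any continuous $\zeta_0$. Initial data are always independent of the noise after time $0$. Under Assumption~\ref{a1} below, $Z_t=(X_t,\zeta_t)$ is a Feller process on $\R^{2n}\times C_0$ (Appendix~\ref{app:basic}).

Consider a stationary solution of the GLE that does not anticipate $(B,W)$ and for which the integral in~\eqref{eq:forecast} converges absolutely. Since $k$ decreases to zero, its forecast lies in $C_0$, so it yields an invariant law for $Z$. Conversely, an invariant law with $\E|X|^2<\infty$ yields a two-sided stationary process. Sending the initial time in~\eqref{eq:lift} to $-\infty$ shows that this process satisfies~\eqref{eq:forecast}.

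A law on $\R^{2n}\times C_0$ is called \emph{normal} if its second marginal is absolutely continuous with respect to $\Gamma$. The main example is the \emph{thermal start at $x=(q_0,p_0)$}. Here $X_0=x$ and $q_s=q_0$ for $s\le0$, so that
\[
\zeta_0=g_0+K(\cdot)\qb_0,\qquad f(t)=F(t)-\int_0^tK(t-s)\pb_s\,ds .
\]
It is normal because $K(\cdot)\qb_0$ is a Cameron--Martin shift of $\Gamma$.

\paragraph{Notation.}
Total variation distance takes values in $[0,1]$. We write $\|\cdot\|_2$ for the norm of $L^2(0,\infty)$, and $\|\zeta\|_*^2=\int_0^\infty e^{-r}|\zeta(r)|^2dr$. The symbol $*$ between functions denotes convolution over $[0,t]$. Given $\delta>0$, the decompositions $K=K^{\le}+K^{>}$ and $k=k^{\le}+k^{>}$ separate the modes $\lambda\le\delta$ from the modes $\lambda>\delta$. We set $\eps_\delta=\max_i\nu_i((0,\delta])$, which tends to zero with $\delta$. Positive constants $c,C$ may change between lines.

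\section{Main Result}\label{sec:main}

Our assumptions concern only the \emph{memoryless} system, that is,~\eqref{eq:gle} with $f=0$. Denote its transition kernel by $Q_t$ and its expectation by $\E^0_x$.

\begin{enumerate}[label=(A\arabic*)]
\item\label{a1} $U$ is smooth and $U(q)\ge1+c|q|^2$.
\item\label{a2} For every $R$ there is $t_R\ge1$ with $\sup_{|x|,|x'|\le R}\tv{Q_{t_R}(x,\cdot)-Q_{t_R}(x',\cdot)}<1$.
\item\label{a3} For some $a,C>0$ and all $x,t$, we have $\E^0_x\exp\big(a\int_0^tH(X_s)ds\big)\le e^{C(H(x)+t)}$.
\end{enumerate}

\begin{theorem}\label{th:main}
Let the kernels be of the form~\eqref{eq:kernel}.
\begin{enumerate}[(a)]
\item Under~\ref{a1} and~\ref{a2}, the process $Z$ has at most one invariant law with $\E|X|^2<\infty$.
\item Under~\ref{a1}--\ref{a3}, it has exactly one invariant law, and this law has finite mean energy. Let $\pi$ be the law of the corresponding stationary path $(X_s)_{s\ge0}$. For every normal initial law,
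\[
\lim_{t\to\infty}\tv{\Law\big((X_{t+s})_{s\ge0}\big)-\pi}=0 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:rate}
Assume~\ref{a1}--\ref{a3}. Suppose that $c(1+t)^{-\alpha}\le K_i(t)\le C(1+t)^{-\alpha}$ for all $i\in\Bc$ and $t\ge0$, where $0<\alpha<1$. For the thermal start at any $x$,
\begin{equation}\label{eq:rate}
\tv{\Law\big((X_{t+s})_{s\ge0}\big)-\pi}\le C_x\,t^{-\alpha/2},\qquad t\ge1 .
\end{equation}
If $n=1$, $U(q)=1+q^2/2$ and $x=(1,0)$, the left side is at least $c\,t^{-\alpha/2}$ for all large $t$.
\end{theorem}

\subsection{Remarks on Theorems~\ref{th:main} and~\ref{th:rate}}

\paragraph{Assumptions.} Appendix~\ref{app:ex} treats two classes of examples. In both, a constant may be added to $U$.
\begin{enumerate}[(i)]
\item Suppose that every coordinate is in contact with a bath. Then~\ref{a1} implies~\ref{a2}. If also $\langle q,\nabla U(q)\rangle\ge cU(q)-C$, then~\ref{a3} holds. No convexity is needed.
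\item All three assumptions hold for the chain $U(q)=\sum_iU_1(q_i)+\sum_iU_2(q_{i+1}-q_i)$ with $\Bc=\{1,n\}$. Here $U_1,U_2$ are polynomials of even degree with positive leading coefficients, and $2\le\deg U_1\le\deg U_2$.
\end{enumerate}

\paragraph{The question of~\cite{GHMN20}.} That paper takes $n=1$, unit temperature and $\nu=\sum_jc_j\delta_{\lambda_j}$, with $c_j=j^{-1-\alpha\beta}$ and $\lambda_j=j^{-\beta}$. It writes the force as
\[
f=-\sum_j\sqrt{c_j}\,z_j,\qquad dz_j=(-\lambda_jz_j+\sqrt{c_j}\,p)\,dt+\sqrt{2\lambda_j}\,dW_j ,
\]
on a sequence space where the series converges absolutely. The substitution $\zeta(r)=K(r)q-\sum_j\sqrt{c_j}z_je^{-\lambda_jr}$ turns this system into~\eqref{eq:lift}. It is injective, by uniqueness of Laplace transforms. Hence, for every $\alpha>0$, the explicit invariant measure of~\cite{GHMN20} is the only one with $\E|X|^2<\infty$. If $qU'(q)\ge cU(q)-C$, it is the only invariant measure at all. This includes every confining polynomial potential.

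\paragraph{Dependence on the kernel.} Theorem~\ref{th:main} allows $K$ to decay logarithmically, or more slowly still. The rate in Theorem~\ref{th:rate} is $\sqrt{K(t)}$. It concerns the entire future of the path, and we do not claim that it is optimal for the single variable $X_t$.

\section{A Solvable Example}\label{sec:example}

We deduce the lower bound in Theorem~\ref{th:rate} from the upper bound. Take $n=1$ and $U(q)=1+q^2/2$. The thermal starts at $(\pm1,0)$ have positions $q^0_t\pm\rho(t)$. Here $q^0$ is the centered Gaussian solution started at rest, and
\[
\rho''+\gamma\rho'+K*\rho'+\rho=0,\qquad\rho(0)=1,\quad\rho'(0)=0 .
\]
Since $K(|\cdot|)$ is positive definite, $\rho^2+\rho'^2\le1$. The Laplace transform $\hat K(s)$ is of order $s^{\alpha-1}$ on $(0,1]$, so
\begin{equation}\label{eq:laplace}
\hat\rho(s)=\frac{s+\gamma+\hat K(s)}{s^2+\gamma s+s\hat K(s)+1}\ge c\,s^{\alpha-1},\qquad0<s\le1 .
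\end{equation}

The response to a force $\varphi$, starting at rest, is a bounded operator on $L^2(0,t)$, uniformly in $t$. To see this, multiply $q''+\gamma q'+K*q'+q=\varphi$ by $p=q'$ and integrate. This gives $\|p\|\le\|\varphi\|/\gamma$ and $q_t^2+p_t^2\le2\|\varphi\|^2/\gamma$. Now multiply by $q$ and use $\langle q,K*p\rangle=\langle q,K(0)q-k*q\rangle\ge0$. The result is $\|q\|^2\le\|q\|\|\varphi\|+C\|\varphi\|^2$, as required.

For $L\ge1$, the covariance operator of the total noise on $L^2(0,2L)$ has norm at most $2\gamma T+2\theta\int_0^{2L}K\le CL^{1-\alpha}$. The Gaussian statistic $\int_L^{2L}\operatorname{sign}(\rho(s))\,q_s\,ds$ therefore has variance at most $CL^{2-\alpha}$. Its means under the two starts are $\pm\int_L^{2L}|\rho|$.

Let $\Delta(L)$ be the total variation distance between the two laws of the path after time $L$. It is nonincreasing, and $\Delta(L)\le CL^{-\alpha/2}$ by~\eqref{eq:rate}. Comparing the two laws of the statistic gives
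\[
\int_L^{2L}|\rho|\le C\Delta(L)L^{1-\alpha/2}\qquad\text{for large }L .
\]
Summing over dyadic intervals and using~\eqref{eq:laplace}, we find for large $t$ and $M\ge t$ that
\[
cM^{1-\alpha}\le\int_0^\infty e^{-s/M}|\rho(s)|\,ds\le Ct^{1-\alpha}+C\Delta(t)M^{1-\alpha/2}.
\]
Taking $M$ to be a large fixed multiple of $t$ yields $\Delta(t)\ge ct^{-\alpha/2}$. By uniqueness, $\pi$ is symmetric under $X\mapsto-X$. The two laws are thus equally far from $\pi$, and each is at distance at least $\Delta(t)/2$.

\section{Proof of the Main Result}\label{sec:proof}

We call $\omega=(X,W)$, on the time interval $[0,\infty)$, the \emph{trajectory}. Using an orthonormal basis of $L^2(\nu)$, we regard $W$ as a countable family of Brownian motions. Let $S_t\omega$ be the trajectory after time $t$, with $W$ replaced by its increments. Let $\Pi_t(z,\cdot)$ be the law of $S_t\omega$ when $Z_0=z$. Assumptions~\ref{a1} and~\ref{a2} are in force from here on.

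\subsection{A Dobrushin bound for the future block}

The transition kernel of $Z$ has Dobrushin coefficient $1$ at every time, because $\zeta_0(t+\cdot)$ remains in the state. We work with $\Pi_t$ instead. The first step is to make the mechanical variables meet.

\begin{lemma}[Meeting]\label{lem:meet}
For every $R$ there are $R_1,\beta>0$ with the following property. If $|x|,|x'|,\|\zeta\|_*,\|\zeta'\|_*\le R$, then the solutions started at $(x,\zeta)$ and $(x',\zeta')$ can be coupled on $[0,t_R]$ so that $W=W'$ almost surely and
\[
\Prob\Big(X_{t_R}=X'_{t_R},\ \ \sup_{t\le t_R}|X_t|\vee|X'_t|\le R_1\Big)\ge\beta .
\]
\end{lemma}

\begin{proposition}\label{prop:dob}
For every $R$ there is $\eta_R>0$ such that $\tv{\Pi_{t_R}(z,\cdot)-\Pi_{t_R}(z',\cdot)}\le1-\eta_R$ whenever $z=(x,\zeta)$ and $z'=(x',\zeta')$ satisfy
\begin{equation}\label{eq:close}
\max\big\{|x|,\ |x'|,\ \|\zeta\|_*,\ \|\zeta'\|_*,\ \|\zeta-\zeta'\|_2\big\}\le R .
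\end{equation}
\end{proposition}

\subsection{Hiding the slow feedback}

The last condition in~\eqref{eq:close} is the difficult one. For two solutions driven by the same noise, $\zeta-\zeta'$ can be of order $K$, which need not be square integrable. The next two lemmas allow a better coupling.

\begin{lemma}\label{lem:slow}
Fix $\delta>0$ and let $h_t(r)=\int_0^tk^{>}(t+r-s)\qb_s\,ds$. There are random variables $I_t\ge0$ such that, for every initial law,
\[
\tv{\Law(\zeta_t-h_t)-\Law\big(\zeta_0(t+\cdot)+G_t\big)}\le\sqrt{\E I_t/2}.
\]
For every $L$, with $C$ independent of $\delta$,
\[
\int_0^LI_t\,dt\le C\eps_\delta\int_0^L|\qb_t|^2dt,\qquad
\int_0^L\|h_t\|_2^2\,dt\le\frac C\delta\int_0^L|\qb_t|^2dt .
\]
\end{lemma}

\begin{lemma}\label{lem:normal}
\begin{enumerate}[(a)]
\item If the law of $Z_0$ is normal, so is the law of $Z_t$.
\item In that case $\Law(\zeta_0(t+\cdot)+G_t)\to\Gamma$ in total variation.
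\item Every invariant law with $\E|X|^2<\infty$ is normal.
\end{enumerate}
\end{lemma}

These four statements are proved in Section~\ref{sec:aux}. They combine as follows.

\begin{proposition}\label{prop:forget}
Consider two solutions with normal initial laws, each satisfying
\begin{equation}\label{eq:cesaro}
\limsup_{L\to\infty}\frac1L\int_0^L\E|X_t|^2dt<\infty .
\end{equation}
Then the total variation distance between their laws of $S_t\omega$ tends to zero.
\end{proposition}

\begin{proof}
Denote the two laws by $\Prob$ and $\Prob'$. By reverse martingale convergence, the distance decreases to the distance on the tail $\sigma$-field $\bigcap_t\sigma(S_t\omega)$. Suppose that the limit is positive. Then some tail event $A$ has $\Prob(A)>0$ and $\Prob'(A^c)>0$.

Write $A=\{S_t\omega\in A_t\}$, where $A_t$ is again a tail event, and let $v_t(z)=\Pi_0(z,A_t)$. The Markov property and L\'evy's zero--one law give $v_t(Z_t)\to1_A$ in probability, under both laws. By Proposition~\ref{prop:dob},
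\begin{equation}\label{eq:osc}
v_t(z)-v_t(z')\le1-\eta_R\qquad\text{for all $t$ and all $z,z'$ satisfying~\eqref{eq:close}.}
\end{equation}

Choose events $E,E'$, determined by some finite time $t_0$, with $\Prob(A\mid E)>0.99$ and $\Prob'(A^c\mid E')>0.99$. Condition on them and restart the clock at $t_0$. The resulting solutions still satisfy~\eqref{eq:cesaro}, and their initial laws are normal by Lemma~\ref{lem:normal}(a). We may thus assume that $\Prob(A)>0.99$ and $\Prob'(A^c)>0.99$.

By Lemma~\ref{lem:slow} and~\eqref{eq:cesaro}, we can fix $\delta$ so that the time averages of $\E I_t+\E'I_t$ are eventually below $10^{-4}/3$. For this $\delta$, the time averages of $(\E+\E')(|X_t|^2+\|h_t\|_2^2)$ are bounded. Markov's inequality in $t$ gives a sequence of times tending to infinity along which
\[
\E I_t+\E'I_t\le10^{-4},\qquad(\E+\E')\big(|X_t|^2+\|h_t\|_2^2\big)\le C .
\]
Take $t$ large in this sequence. By Lemmas~\ref{lem:slow} and~\ref{lem:normal}(b), both laws of $\zeta_t-h_t$ are within $0.01$ of $\Gamma$. We can therefore couple $(Z_t,h_t)$ and $(Z'_t,h'_t)$ so that $\zeta_t-h_t=\zeta'_t-h'_t$ with probability at least $0.98$. For a large $R$ independent of $t$, each of the events
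\[
\big\{\|\zeta_t-h_t\|_*\le R/2\big\},\qquad
\big\{|X_t|,\ |X'_t|,\ \|h_t\|_2,\ \|h'_t\|_2\le R/2\big\}
\]
has probability at least $0.98$. So $(Z_t,Z'_t)$ satisfies~\eqref{eq:close} with probability at least $0.94$.

For large $t$, however, each of the events $\{v_t(Z_t)>1-\eta_R/2\}$ and $\{v_t(Z'_t)<\eta_R/2\}$ has probability at least $0.98$. This contradicts~\eqref{eq:osc}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\mu,\mu'$ be invariant laws with $\E|X|^2<\infty$. They are normal by Lemma~\ref{lem:normal}(c). The distance in Proposition~\ref{prop:forget} does not depend on $t$ in this case, so the two laws of $\omega$ coincide. By~\eqref{eq:lift}, the pair $(X_t,\zeta_t-\zeta_0(t+\cdot))$ is a function of $\omega$. Since $\|\zeta_0(t+\cdot)\|_\infty\to0$, its law converges weakly both to $\mu$ and to $\mu'$. This proves (a).

Part (b) needs a moment bound, which is proved in Appendix~\ref{app:basic}. Define
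\[
D_L=H(X_0)+\int_0^L\big(|\zeta_0(s)+G_s(0)|^2+|K(s)\qb_0|^2\big)\,ds .
\]

\begin{lemma}\label{lem:energy}
Assume~\ref{a3}. There is a constant $C$ such that, for every initial state and every $L$,
\[
\int_0^LH(X_s)\,ds\le C(L+D_L+\xi),
\]
where $\xi\ge0$ is a random variable with $\Prob(\xi>s)\le2e^{-s}$ for all $s$.
\end{lemma}

Since $\zeta_0$ and $K$ vanish at infinity and $\E|G_s(0)|^2$ is bounded, there is a single constant $C_*$ with
\[
\limsup_{L\to\infty}\frac1L\,\E_z\int_0^LH(X_s)\,ds\le C_*\qquad\text{for every state }z .
\]
Let $\mu$ be any invariant law. Fatou's lemma, applied to the bounded averages of $H\wedge R$, gives $\mu(H\wedge R)\le C_*$ for all $R$. Thus $\mu(H)\le C_*$, and uniqueness follows from (a).

For existence, start from $X_0=0$ and $\zeta_0=g_0$. Then $\zeta_t=g_t+\int e^{-\lambda\,\cdot}\,y_\lambda(t)\,\nu(d\lambda)$, where
\begin{equation}\label{eq:y}
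y_\lambda(t)=\lambda\int_0^te^{-\lambda(t-s)}\qb_s\,ds,\qquad\int_0^L|y_\lambda|^2\le\int_0^L|\qb|^2 .
\end{equation}
The inequality is Young's. The map $r\mapsto e^{-\lambda r}$ is continuous from $[0,\infty]$ to $L^2(\nu)$. By the Arzel\`a--Ascoli theorem, $y\mapsto\int e^{-\lambda\,\cdot}y_\lambda\,\nu(d\lambda)$ is therefore a compact operator from $L^2(\nu)$ to $C_0$. As $g_t\sim\Gamma$, Lemma~\ref{lem:energy} and~\eqref{eq:y} show that the time averages of $\Law(Z_t)$ are tight. The Krylov--Bogoliubov theorem gives an invariant law.

Finally, condition a normal initial law on $\{H(X_0)+\|\zeta_0\|_\infty\le R\}$. It remains normal and satisfies~\eqref{eq:cesaro} by Lemma~\ref{lem:energy}. Apply Proposition~\ref{prop:forget} to this law and the invariant law, and let $R\to\infty$. \qed

\section{Rate of Convergence}\label{sec:rate}

We now prove~\eqref{eq:rate}. Constants in this section may depend on $x$. We couple the thermal start with the two-sided stationary solution, using the same $g_0$ for both. Each of them has a past and satisfies~\eqref{eq:forecast}, which we write as
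\begin{equation}\label{eq:Y}
\zeta_t=g_t+\int e^{-\lambda\,\cdot}\,Y_\lambda(t)\,\nu(d\lambda),\qquad
Y_\lambda(t)=\lambda\int_{-\infty}^te^{-\lambda(t-s)}\qb_s\,ds .
\end{equation}
An exponential average is a mixture of uniform averages. Hence
\[
|Y_\lambda(t)|\le q^*(t):=\sup_{\ell>0}\frac1\ell\int_{t-\ell}^t|\qb_s|\,ds .
\]

\subsection{Good times}

Call a time $t$ \emph{good} for a solution if $|X_t|$, $q^*(t)$ and $\|g_t\|_*$ are all at most $R$. These quantities are adapted and lower semicontinuous in $t$, so the good times form a closed set.

\begin{lemma}\label{lem:good}
For a sufficiently large fixed $R$, either solution and every $L\ge1$, the following holds with probability at least $1-CL^{-\alpha}$: the times in $[0,L]$ that are not good have measure at most $L/8$.
\end{lemma}

\begin{proof}
By~\eqref{eq:g}, the variables $\int_0^L|F|^2$ and $\int_0^L\|g_t\|_*^2dt$ have mean at most $CL$. Their variance is at most $C\iint_{[0,L]^2}K(|t-t'|)^2\le CL^{2-\alpha}$. Both are therefore at most $CL$ outside an event of probability $CL^{-\alpha}$.

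By~\eqref{eq:Y}, $\zeta_0(s)+G_s(0)$ differs from $F(s)$ by a term with second moment at most $CK(s)^2$. Hence $D_L$ is bounded by $2\int_0^L|F|^2$ plus a nonnegative variable of mean at most $CL^{1-\alpha}$. Lemma~\ref{lem:energy} gives $\Prob(\int_0^LH>CL)\le CL^{-\alpha}$.

For the stationary solution, the same estimate applies to each interval $[-2^jL,0]$, and the error probabilities are summable in $j$. For the thermal start, the past is constant. In both cases, with probability at least $1-CL^{-\alpha}$,
\[
\int_0^L\big(H(X_t)+\|g_t\|_*^2\big)dt\le CL,\qquad\int_{-2^jL}^0|\qb|\le C2^jL\quad\text{for all }j\ge0 .
\]
On this event, the averages of length $\ell\ge L$ in the definition of $q^*(t)$ are bounded by a constant for $t\in[0,L]$. Apply the weak Hardy--Littlewood inequality to $\qb1_{[-L,L]}$ for the shorter averages, and Markov's inequality to $|X_t|$ and $\|g_t\|_*$. For large $R$, the times that are not good have measure at most $CL/R$.
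\end{proof}

\subsection{Coupling block by block}

\begin{lemma}[Holding]\label{lem:hold}
Suppose that at some time, taken to be $0$, two solutions satisfy $X_0=X'_0$, $g_0=g'_0$ and $\sup_\lambda|Y_\lambda(0)-Y'_\lambda(0)|\le R_2$. Their noises can be coupled, together with a random time $\tau\in[1,\infty]$, so that:
\begin{enumerate}[(a)]
\item On $\{\tau=\infty\}$, we have $X_t=X'_t$ for all $t\ge0$.
\item On $\{\tau<\infty\}$, we have $g_\tau=g'_\tau$. The noise after $\tau$ is common to both solutions, is standard, and is independent of $\tau$ and of everything before it.
\item $\Prob(\tau=\infty)\ge c$, and $\Prob(s<\tau<\infty)\le Cs^{-\alpha/2}$ for all $s>0$.
\end{enumerate}
The constants depend on the two states only through $R_2$.
\end{lemma}

\begin{proof}
\emph{Step 1: Bands of modes.} We have $\nu((0,v])\le eK(1/v)\le Cv^\alpha$ for all $v>0$. Also, for any $b\ge1$,
\[
K(t)=\int_0^\infty e^{-s}\nu((0,s/t])\,ds\le\nu((0,b/t])+Ct^{-\alpha}\int_b^\infty e^{-s}s^\alpha ds .
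\]
Taking $b$ large shows that $\nu((0,v])\ge cv^\alpha$ for $v\le1$. So we can fix $A\ge2$ such that, with $\ell_j=A^j$, the disjoint bands $\Lambda_j=(\ell_{j+1}^{-1},\ell_j^{-1}]$ have masses
\[
m_j:=\nu(\Lambda_j)\ge c\,\ell_j^{-\alpha}.
\]

\emph{Step 2: One shift for each block.} Let $u=\zeta_0-\zeta'_0$. Since $k(r)\le2K(r/2)/r$, equation~\eqref{eq:Y} gives
\[
|u(r)|\le C(1+r)^{-\alpha},\qquad|u'(r)|\le C(1+r)^{-1-\alpha}.
\]
Let $(\chi_j)_{j\ge0}$ be the piecewise linear partition of unity with nodes $\ell_j$. Thus $\chi_0$ equals $1$ on $[0,1]$ and is supported in $[0,\ell_1]$, while $\chi_j$ is supported in $[\ell_{j-1},\ell_{j+1}]$ for $j\ge1$. Put $u_j=\chi_ju$.

Regard $N=(\dot B,W)$ as a single white noise. Let $e_0$ be the shift of $\dot B$ by $u_0/\sqrt{2\gamma T}$. It adds $u_0$ to the force. For $j\ge1$, let $e_j$ be the shift of $W$ with density
\[
e_j(s,\lambda)=1_{\Lambda_j}(\lambda)\,\frac{u_j'(s)+\lambda u_j(s)}{m_j\sqrt{2\theta\lambda}} .
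\]
Since $\int_0^te^{-\lambda(t-s)}(u_j'+\lambda u_j)\,ds=u_j(t)$, this shift changes $G_t(r)$ by
\begin{equation}\label{eq:effect}
\frac{u_j(t)}{m_j}\int_{\Lambda_j}e^{-\lambda r}\,\nu(d\lambda).
\end{equation}
At $r=0$, this adds $u_j(t)$ to the force. For $t\ge\ell_{j+1}$, it vanishes for every $r$. The shifts $e_j$ are orthogonal, and $e_j$ is supported on times up to $\ell_{j+1}$. We have $\|e_0\|\le C$ and, for $j\ge1$,
\begin{equation}\label{eq:cost}
\|e_j\|^2\le C\,\frac{\ell_j}{m_j}\cdot\ell_j\cdot\ell_j^{-2-2\alpha}\le C\ell_j^{-\alpha}.
\end{equation}

\emph{Step 3: The coupling.} Discard the indices with $e_j=0$. Let $N_j$ be the coordinate of $N$ along $e_j/\|e_j\|$. Using independent auxiliary randomness for each $j$, couple $N_j$ with a standard Gaussian $\tilde N_j$ so that
\[
\Prob(\tilde N_j\ne N_j+\|e_j\|)=p_j:=\tv{\mathcal N(0,1)-\mathcal N(\|e_j\|,1)}.
\]
By~\eqref{eq:cost}, $p_j\le\min\{1-c,\,C\ell_j^{-\alpha/2}\}$. Let $J$ be the first index at which equality fails and put $\tau=\ell_{J+1}$. If there is no such index, put $J=\tau=\infty$. Then (c) holds.

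Define $N'$ by replacing $N_j$ with $\tilde N_j$ for $j\le J$, and leaving the rest of $N$ unchanged. The decision to replace coordinate $j$ depends only on earlier pairs. Hence $N'$ is a standard white noise, and we use it to drive the second solution.

If $J=\infty$, then $N'=N+\sum_je_j$. This adds $u$ to the force, so the two paths solve the same equation and (a) follows. If $J=j$, then $N'-N$ is a linear combination of $e_0,\dots,e_j$, and~\eqref{eq:effect} gives $g_\tau=g'_\tau$. The event $\{J=j\}$ and the coefficients of this combination depend only on the auxiliary randomness and on $N$ before time $\ell_{j+1}$. This proves (b).
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{th:rate}}

Drive the two solutions by the same noise until a time that is good for both. By~\eqref{eq:Y}, Lemma~\ref{lem:meet} applies at that time, with a constant multiple of $R$ in place of $R$. If its event occurs, then all the $Y_\lambda$ and $Y'_\lambda$ are bounded by a constant at the meeting time, and we continue with Lemma~\ref{lem:hold}. Call these two stages an \emph{attempt}. If either stage fails, resume waiting at its end and repeat.

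Both lemmas leave $g=g'$ after a failure, so the procedure can be repeated. The couplings can be chosen measurably in the data. Every stage supplies each solution with a standard noise, conditionally on the past, and every attempt lasts at least one unit of time. Thus both solutions have the correct law.

Given the past, an attempt succeeds with probability at least $c$. It fails after lasting more than $s$ with probability at most $Cs^{-\alpha/2}$. The expected number of attempts is therefore at most $1/c$, and the total duration $\Sigma$ of the failed ones satisfies
\[
\E(\Sigma\wedge L)\le C\int_0^Ls^{-\alpha/2}ds\le CL^{1-\alpha/2}.
\]
Hence $\Prob(\Sigma>L/4)\le CL^{-\alpha/2}$.

While we wait, the time is not good for at least one solution. By Lemma~\ref{lem:good}, the total wait within $[0,L]$ is at most $L/4$, except with probability $CL^{-\alpha}$. Outside these two exceptional events, the successful attempt starts by time $L/2$. For large $L$, the paths then agree on $[L,\infty)$. This proves~\eqref{eq:rate}. \qed

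\section{Proofs of Key Auxiliary Lemmas}\label{sec:aux}

We use two standard consequences of Girsanov's theorem; see~\cite[Ch.~7]{LS01} and~\cite[App.~A]{BKS20}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g1} Fix the initial state. Let $\Prob^0$ be the law of $(X,W)$ when $X$ is memoryless and independent of $W$. Equation~\eqref{eq:lift} defines $f$ as a nonanticipating functional with continuous paths, and neither system explodes. Hence the true law on $[0,t]$ has density $\exp(M_t-\frac12\langle M\rangle_t)$ with respect to $\Prob^0$, where $M_t=\int_0^t(2\gamma T)^{-1/2}f\,dB$.
\item\label{g2} Let $\tilde W$ be the shift of $W$ by an adapted density $a(s,\lambda)$, and put $I=\frac12\iint|a|^2\,ds\,d\nu$. If $I<\infty$ almost surely, then $\Law(\tilde W)\ll\Law(W)$. Moreover, $\dkl(\Law(\tilde W)\,\|\,\Law(W))\le\E I$.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:meet}}

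By~\ref{a2}, the memoryless paths from $x$ and $x'$ can be coupled so that they agree at time $t_R$ with probability at least $2\beta_0$, where $\beta_0>0$ depends only on $R$. Add one independent noise $W$, and call the joint law $\mathbb Q$.

The suprema of the two paths are bounded in probability, uniformly in the initial data, by the energy inequality~\eqref{eq:balance} below. By~\eqref{eq:lift} and the bounds on $\|\zeta\|_*$ and $\|\zeta'\|_*$, the same is true of $\int_0^{t_R}|f|^2$ for each path. It is then also true of the logarithms of the two densities in~\ref{g1}. So there are $R_1,c>0$, depending only on $R$, and an event $\mathcal A$ with $\mathbb Q(\mathcal A)\ge\beta_0$ on which the paths agree at $t_R$, both are bounded by $R_1$, and both densities are at least $c$.

The noise $W$ has the same law under the true and the reference measures. For almost every $w$, the marginals of $c\,1_{\mathcal A}\,\mathbb Q(\,\cdot\mid W=w)$ are therefore dominated by the true conditional laws of $X$ and $X'$ given $W=w$. Adding the normalized product of the two remainders completes this measure to a coupling. Integrating over $w$ proves the lemma with $\beta=c\beta_0$. \qed

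\subsection{Proof of Proposition~\ref{prop:dob}}

On the event in Lemma~\ref{lem:meet}, the terms $G_{t_R}$ cancel in~\eqref{eq:lift}. So $u=\zeta_{t_R}-\zeta'_{t_R}$ satisfies
\[
\|u\|_2\le R+2R_1t_R\|k\|_2 .
\]
The right side is finite because $k$ is bounded and integrable. From time $t_R$ on, shifting $\dot B$ by $u/\sqrt{2\gamma T}$ turns the equation for $X'$ into the equation for $X$, and leaves $W$ unchanged. Given the states at $t_R$, this is a deterministic shift whose norm is at most a constant $b=b(R)$. The conditional laws of the two future trajectories are thus at distance at most $\tv{\mathcal N(0,1)-\mathcal N(b,1)}<1$. The event has probability at least $\beta$, and the claim follows by convexity of total variation. \qed

\subsection{Proof of Lemma~\ref{lem:slow}}

Recall $y_\lambda$ from~\eqref{eq:y}. We have
\[
(\zeta_t-h_t)(r)=\zeta_0(t+r)+G_t(r)+\int_{(0,\delta]}e^{-\lambda r}y_\lambda(t)\,\nu(d\lambda).
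\]
Since $y_\lambda'=\lambda(\qb-y_\lambda)$ and $y_\lambda(0)=0$, differentiating $e^{-2\lambda(t-s)}y_\lambda(s)$ in $s$ gives
\begin{equation}\label{eq:identity}
y_\lambda(t)=\int_0^t\lambda e^{-2\lambda(t-s)}\big(\qb_s+y_\lambda(s)\big)\,ds .
\end{equation}
For fixed $t$, shift $W$ on $[0,t]$ by the adapted density
\[
a(s,\lambda)=1_{\{\lambda\le\delta\}}\sqrt{\frac{\lambda}{2\theta}}\;e^{-\lambda(t-s)}\big(\qb_s+y_\lambda(s)\big).
\]
By~\eqref{eq:identity}, $\zeta_t-h_t=\zeta_0(t+\cdot)+G_t[\tilde W]$, where $G_t[\tilde W]$ is computed from the shifted noise. The cost of the shift is
\begin{equation}\label{eq:I}
I_t=\frac1{4\theta}\int_{(0,\delta]}\int_0^t\lambda e^{-2\lambda(t-s)}\,|\qb_s+y_\lambda(s)|^2\,ds\,\nu(d\lambda).
\end{equation}
The first claim follows from~\ref{g2}, applied conditionally on $Z_0$, and Pinsker's inequality.

Integrate~\eqref{eq:I} over $t\in[0,L]$. Since $\int_s^\infty\lambda e^{-2\lambda(t-s)}dt=\frac12$, the inequality in~\eqref{eq:y} gives the bound on $\int_0^LI_t\,dt$. Finally, $\|e^{-\lambda\,\cdot}\|_2\le(2\delta)^{-1/2}$ for $\lambda>\delta$, so
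\[
\|h_t\|_2^2\le\frac{K(0)}{2\delta}\int|y_\lambda(t)|^2\,\nu(d\lambda).
\]
Another application of~\eqref{eq:y} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:normal}}

For (a) and (c), use the preceding shift with $\delta=\infty$, so that $h_t=0$.

(a) The cost $I_t$ is almost surely finite, because $q$ is continuous and $\nu$ is finite. By~\ref{g2}, $\Law(\zeta_t)\ll\Law(\zeta_0(t+\cdot)+G_t)$. The latter law equals $\Gamma$ when $\zeta_0\sim\Gamma$. So it is absolutely continuous with respect to $\Gamma$ whenever the law of $\zeta_0$ is.

(b) For $v\in L^2(\nu)$ put
\begin{equation}\label{eq:iso}
\Xi_t(v)=\int_{-\infty}^t\!\int\sqrt{2\lambda}\,e^{-\lambda(t-s)}v(\lambda)\,W(ds,d\lambda).
\end{equation}
For each $t$, this is a white noise with intensity $\nu$, and $g_t(r)=\sqrt\theta\,\Xi_t(e^{-\lambda r})$. If $\zeta_0$ has density $\psi$ with respect to $\Gamma$, then $\zeta_0(t+\cdot)+G_t$ has density $\E[\psi(g_0)\mid g_t=\cdot\,]$. It therefore suffices to show that $\E[\Psi\mid\Xi_t]\to\E\Psi$ in $L^1$ for every integrable function $\Psi$ of $\Xi_0$.

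For $\Psi=\exp(\Xi_0(v)-\frac12\|v\|^2)$, the conditional expectation is
\[
\exp\big(\Xi_t(e^{-\lambda t}v)-\tfrac12\|e^{-\lambda t}v\|^2\big).
\]
It tends to $1$ in $L^2$, since $\|e^{-\lambda t}v\|_{L^2(\nu)}\to0$. These variables span a dense subspace of $L^1(\sigma(\Xi_0))$, and conditional expectation is a contraction. The claim follows.

(c) In a stationary state, $\E|y_\lambda(s)|^2\le\E|\qb_0|^2$ coordinatewise. So~\eqref{eq:I} gives $\sup_t\E I_t<\infty$, and by~\ref{g2},
\[
\sup_t\ \dkl\big(\Law(\zeta_t-\zeta_0(t+\cdot))\,\big\|\,\Law(G_t)\big)<\infty .
\]
As $t\to\infty$, the first law converges weakly to $\Law(\zeta_0)$. The second converges to $\Gamma$, because $G_t=g_t-g_0(t+\cdot)$. Relative entropy is jointly lower semicontinuous, so $\dkl(\Law(\zeta_0)\,\|\,\Gamma)<\infty$. \qed

\section{Discussion}\label{sec:disc}

Under~\ref{a1}--\ref{a3}, adding completely monotone memory to the baths preserves existence and uniqueness of the steady state, however slowly the memory decays. The proof uses neither reversibility nor a formula for the steady state. It uses the fact that each relaxation mode receives noise in proportion to its friction. This replaces the condition $\int K^2<\infty$ by $K(0)<\infty$. For power laws, the same mechanism determines the rate $t^{-\alpha/2}$.

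Two restrictions remain. As in~\cite{GHMN20,HMN23}, each bath has a viscous component $\gamma_i>0$, which we use in the meeting step and in the energy estimate. We also need complete monotonicity. Slowly decaying oscillatory kernels, and hence general reservoirs of the kind studied in~\cite{JP98}, are not covered. It would also be useful to know the optimal rate for the law of $X_t$ alone.

\appendix

\section{Intermediate proofs from Sections~\ref{sec:form} and~\ref{sec:proof}}\label{app:basic}

\subsection{Construction of the Markov process}

Since $\int\lambda\,d\nu<\infty$, we have $\E|G_t(r)-G_{t'}(r')|^2\le C(|t-t'|+|r-r'|)$. So $G$ has a jointly continuous version.

With $\Xi$ as in~\eqref{eq:iso}, the process $m(v)=\Xi_0(1_{(0,v]})$ is an $L^2$-bounded martingale in $v$. Its right-continuous version has bounded paths, has a limit at infinity, and satisfies $m(0+)=0$. For $r>0$,
\[
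g_0(r)=\sqrt\theta\int_0^\infty e^{-s}\,m(s/r)\,ds .
\]
Dominated convergence gives $g_0\in C_0$ almost surely. The same then holds for $G_t=g_t-g_0(t+\cdot)$, for each $t$.

Integration by parts in~\eqref{eq:lift} gives
\begin{equation}\label{eq:phi}
f=\varphi-K*\pb,\qquad\varphi(t)=\zeta_0(t)+G_t(0)-K(t)\qb_0 .
\end{equation}
For fixed noise paths,~\eqref{eq:gle} is thus a Volterra equation with locally Lipschitz coefficients, and it has a unique maximal solution.

Apply It\^o's formula to $H$. Positive definiteness gives $\int_0^t\pb\,(K*\pb)\ge0$, and we have $\pb\varphi\le\gamma\pb^2/4+\varphi^2/\gamma$. Therefore
\begin{equation}\label{eq:balance}
H(X_t)+\frac\gamma2\int_0^t|\pb|^2\le H(X_0)+Ct+C\int_0^t|\varphi|^2+C\xi_1 ,
\end{equation}
where
\[
\xi_1=\frac1{4\max_iT_i}\,\sup_t\Big(\int_0^t\sqrt{2\gamma T}\,\pb\,dB-\frac\gamma4\int_0^t|\pb|^2\Big).
\]
The exponential martingale inequality gives $\Prob(\xi_1>s)\le e^{-s}$. By~\ref{a1}, the solution does not explode. The same estimate, with $\varphi=0$, holds for the memoryless system.

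Pathwise uniqueness and the independent increments of $(B,W)$ give the Markov property. Continuous dependence on $(X_0,\zeta_0)$ for fixed noise gives the Feller property.

\subsection{Proof of Lemma~\ref{lem:energy}}

Let $V=a\int_0^LH(X_s)ds$. By~\ref{g1}, the Cauchy--Schwarz inequality and~\ref{a3},
\[
\E\,e^{V/2-\langle M\rangle_L/2}=\E^0e^{V/2+M_L-\langle M\rangle_L}
\le\big(\E^0e^{V}\big)^{1/2}\big(\E^0e^{2M_L-2\langle M\rangle_L}\big)^{1/2}\le e^{C(H(X_0)+L)}.
\]
Hence there is $\xi_2\ge0$, with $\Prob(\xi_2>s)\le e^{-s}$, such that
\begin{equation}\label{eq:gain}
\int_0^LH\le C_0\Big(H(X_0)+L+\int_0^L|f|^2+\xi_2\Big).
\end{equation}

In the rest of the proof, norms are those of $L^2(0,L)$. Split the kernel in~\eqref{eq:phi} at $\delta$. For the fast part, $\|K^{>}*\pb\|\le C\delta^{-1}\|\pb\|$. For the slow part,
\[
K^{\le}*\pb=K^{\le}(0)\qb-k^{\le}*\qb-K^{\le}(\cdot)\qb_0 ,
\]
which has norm at most $2\eps_\delta\|\qb\|+\|K(\cdot)\qb_0\|$. Bound $\|\pb\|$ by~\eqref{eq:balance} and $|\qb|^2$ by $CH$. This gives
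\[
\int_0^L|f|^2\le C_\delta(L+D_L+\xi_1)+C_1\eps_\delta^2\int_0^LH ,
\]
where $C_1$ does not depend on $\delta$. Choose $\delta$ with $C_0C_1\eps_\delta^2\le\frac12$ and substitute into~\eqref{eq:gain}. The lemma follows with $\xi=\xi_1\vee\xi_2$. \qed

\section{Verifying the assumptions}\label{app:ex}

\paragraph{All coordinates in contact with baths.}
For $U=0$, the kernel $Q_1(x,\cdot)$ is a nondegenerate Gaussian with fixed covariance and mean linear in $x$, so it satisfies~\ref{a2}. Girsanov's theorem adds the force $-\nabla U$. The proof of Lemma~\ref{lem:meet}, with this Gaussian process as the reference, then gives~\ref{a2} for every $U$ satisfying~\ref{a1}.

Suppose also that $\langle q,\nabla U\rangle\ge cU-C$. For small $\eps>0$, the function $V=H+\eps\langle q,p\rangle$ lies between $H/2$ and $2H$. Its drift under the memoryless dynamics is
\[
\sum_i\gamma_i\big(T_i-p_i^2-\eps q_ip_i\big)+\eps|p|^2-\eps\langle q,\nabla U\rangle\le C-c_1H .
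\]
Its quadratic variation grows at rate at most $CH$. So for small $\kappa>0$,
\[
\exp\Big(\kappa V(X_t)-\kappa Ct+\frac{\kappa c_1}2\int_0^tH\Big)
\]
is a supermartingale, which gives~\ref{a3}.

\paragraph{Anharmonic chains.}
Assumption~\ref{a1} is immediate. The chains of Section~\ref{sec:main} satisfy Conditions C1--C5 of Cuneo, Eckmann, Hairer and Rey-Bellet~\cite{CEHR18}. We use two of their results on the memoryless system, valid for $0<\vartheta<1/\max_iT_i$.

Their main theorem gives an invariant law $\mu_0$ with $\tv{Q_t(x,\cdot)-\mu_0}\le Ce^{\vartheta H(x)-ct}$. This implies~\ref{a2}. Their Lyapunov estimate~\cite[Sec.~5]{CEHR18} states that
\[
\E^0_x\,e^{\vartheta H(X_1)-\vartheta H(x)}\le e^{-cH(x)}\qquad\text{whenever $H(x)$ is large enough.}
\]
It\^o's formula also gives $\E^0_xe^{\vartheta H(X_s)}\le e^{\vartheta H(x)+Cs}$ for all $x$ and $s$. Hence $Q_1e^{\vartheta H}\le e^{C+(\vartheta-c)H}$ everywhere. Iterating, we obtain for $s\in[0,1]$ and integers $L\ge1$
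\[
\E^0_x\exp\Big(c\sum_{j=0}^{L-1}H(X_{s+j})\Big)\le e^{\vartheta H(x)+C(L+1)}.
\]
Jensen's inequality in $s$ gives~\ref{a3}.

\begin{thebibliography}{GHMN20}

\bibitem[BCJ\"O25]{BCJO25} N.~Berger, D.~Conache, A.~Johansson and A.~\"Oberg. Uniqueness and mixing properties of Doeblin measures. \emph{Probab. Theory Related Fields} 193, 2025.

\bibitem[BHS18]{BHS18} N.~Berger, C.~Hoffman and V.~Sidoravicius. Non-uniqueness for specifications in $\ell^{2+\epsilon}$. \emph{Ergodic Theory Dynam. Systems} 38, 2018.

\bibitem[BKS20]{BKS20} O.~Butkovsky, A.~Kulik and M.~Scheutzow. Generalized couplings and ergodic rates for SPDEs and other Markov models. \emph{Ann. Appl. Probab.} 30, 2020.

\bibitem[BM05]{BM05} Y.~Bakhtin and J.~C. Mattingly. Stationary solutions of stochastic differential equations with memory and stochastic partial differential equations. \emph{Commun. Contemp. Math.} 7, 2005.

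\bibitem[BR95]{BR95} V.~I. Bogachev and M.~R\"ockner. Regularity of invariant measures on finite and infinite dimensional spaces and applications. \emph{J. Funct. Anal.} 133, 1995.

\bibitem[CC98]{CC98} P.~Carmona and L.~Coutin. Fractional Brownian motion and the Markov property. \emph{Electron. Commun. Probab.} 3, 1998.

\bibitem[CEHR18]{CEHR18} N.~Cuneo, J.-P. Eckmann, M.~Hairer and L.~Rey-Bellet. Non-equilibrium steady states for networks of oscillators. \emph{Electron. J. Probab.} 23, 2018.

\bibitem[EPR99]{EPR99} J.-P. Eckmann, C.-A. Pillet and L.~Rey-Bellet. Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures. \emph{Comm. Math. Phys.} 201, 1999.

\bibitem[GHMN20]{GHMN20} N.~E. Glatt-Holtz, D.~P. Herzog, S.~A. McKinley and H.~D. Nguyen. The generalized Langevin equation with power-law memory in a nonlinear potential well. \emph{Nonlinearity} 33, 2020.

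\bibitem[Hai05]{Hai05} M.~Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.} 33, 2005.

\bibitem[HMN23]{HMN23} D.~P. Herzog, J.~C. Mattingly and H.~D. Nguyen. Gibbsian dynamics and the generalized Langevin equation. \emph{Electron. J. Probab.} 28, 2023.

\bibitem[J\"O03]{JO03} A.~Johansson and A.~\"Oberg. Square summability of variations of $g$-functions and uniqueness of $g$-measures. \emph{Math. Res. Lett.} 10, 2003.

\bibitem[J\"OP12]{JOP12} A.~Johansson, A.~\"Oberg and M.~Pollicott. Unique Bernoulli $g$-measures. \emph{J. Eur. Math. Soc.} 14, 2012.

\bibitem[JP98]{JP98} V.~Jak\v si\'c and C.-A. Pillet. Ergodic properties of classical dissipative systems I. \emph{Acta Math.} 181, 1998.

\bibitem[KX04]{KX04} S.~C. Kou and X.~S. Xie. Generalized Langevin equation with fractional Gaussian noise: subdiffusion within a single protein molecule. \emph{Phys. Rev. Lett.} 93, 2004.

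\bibitem[LS01]{LS01} R.~S. Liptser and A.~N. Shiryaev. \emph{Statistics of Random Processes I}. Springer, second edition, 2001.

\bibitem[MW95]{MW95} T.~G. Mason and D.~A. Weitz. Optical measurements of frequency-dependent linear viscoelastic moduli of complex fluids. \emph{Phys. Rev. Lett.} 74, 1995.

\bibitem[OP11]{OP11} M.~Ottobre and G.~A. Pavliotis. Asymptotic analysis for the generalized Langevin equation. \emph{Nonlinearity} 24, 2011.

\bibitem[PSA$^+$19]{PSA19} P.~Pandit, M.~Sahraee-Ardakan, A.~A. Amini, S.~Rangan and A.~K. Fletcher. High-dimensional Bernoulli autoregressive process with long-range dependence. arXiv:1903.09631, 2019.

\bibitem[RT02]{RT02} L.~Rey-Bellet and L.~E. Thomas. Exponential convergence to non-equilibrium stationary states in classical statistical mechanics. \emph{Comm. Math. Phys.} 225, 2002.

\bibitem[Shi87]{Shi87} I.~Shigekawa. Existence of invariant measures of diffusions on an abstract Wiener space. \emph{Osaka J. Math.} 24, 1987.

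\end{thebibliography}

\end{document}
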